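# Optimal Error Exponents for Mixed-State Quantum Estimation via an Obstacle Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least worst-case probability $\beta_n(\Delta)$ of missing a real parameter by more than $\Delta$, when $n$ copies of a mixed quantum state are measured jointly. For commuting states its exponential rate is the Chernoff exponent of the hardest pair of parameters $2\Delta$ apart. For non-commuting states there have been two candidates: the quantum Chernoff exponent of that pair, and the value $J\Delta^2/2$ given by the quantum Fisher information $J$. We show that neither is correct. For displaced thermal states with squared purity $a$, the rate at every margin is exactly $\kappa(a)J\Delta^2/2$. The factor $\kappa(a)>1$ is determined by an obstacle problem in the half-plane, whose solution also yields an optimal measurement. As $a\downarrow0$ we have $\kappa(a)=1+a^2/9+O(a^3)$, whereas the Chernoff bound allows $1+a/4+O(a^2)$. The same factor gives the sharp small-margin constant for noisy qubits and depolarized probes. For every regular full-rank family that nowhere commutes with its derivative, the small-margin constant lies strictly between the two candidates.

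## 1 Introduction

A parameter $t$ in an interval $I$ is to be estimated from $n$ copies of a quantum state $\rho_t$. An *estimator* is a positive operator valued measure $M$ on $\mathbb R$, acting jointly on all copies. For a margin $\Delta>0$, put

$$\beta_n(\Delta)=\inf_M\ \sup_{t\in I}\ \operatorname{tr}\big[\rho_t^{\otimes n}M(\{x:|x-t|>\Delta\})\big].$$

In the *fixed-margin* regime one asks for the exponential rate of $\beta_n(\Delta)$. In the *fixed-confidence* regime one asks for the smallest margin $\Delta_n(\beta)$ at which the error is at most $\beta$.

Meyer et al. (2025) proved that

$$\limsup_{n\to\infty}-\tfrac1n\log\beta_n(\Delta)\le C(\Delta):=\inf_{|s-t|>2\Delta}\Big(-\log\min_{0\le\alpha\le1}\operatorname{tr}\rho_s^\alpha\rho_t^{1-\alpha}\Big),\tag{1}$$

with equality for commuting families. They left the rate of non-commuting families undetermined.

The answer involves a free boundary. Fix $0<a<1$ and write $z=\xi+iy$. Let $w\ge0$ be the continuous, compactly supported solution on $\{y\ge0\}$ of the obstacle problem

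$$\nabla^2w=2(1-a)\mathbf 1_{\{w>0\}}\quad(y>0),\qquad w(\xi)=(1-a\xi^2)_+\quad(y=0).\tag{2}$$

Define $\kappa(0)=1$ and

$$\kappa(a)^{-1/2}=\min_{y>0}\frac{2+2y^2-w(iy)}{4y}.\tag{3}$$

Consider a displaced thermal state with mean thermal photon number $\bar n$ and quantum Fisher information $J$. We prove that its rate is $\kappa(a)J\Delta^2/2$ with $a=(2\bar n+1)^{-2}$ (Theorem 1). We then enclose every regular finite-dimensional model between two thermal models, and show that non-commutativity makes (1) strict at small margins (Theorem 2).

### 1.1 Related Work

Classically, minimax large deviations for a real parameter reduce to testing two points; see Puhalskii and Spokoiny (1998). At small margins the exponent is $\Delta^2/2$ times the Fisher information. In the quantum case, testing and Fisher information lead to different numbers.

#### 1.1.1 Hypothesis Testing

The exponent for two simple hypotheses is due to Audenaert et al. (2007) and Nussbaum and Szkoła (2009). Locally it is governed by the Wigner–Yanase information $J^W\ge J$. Li (2016) showed that the worst pair determines the exponent for finitely many simple hypotheses, which makes equality in (1) plausible. For composite hypotheses, Mosonyi et al. (2022) constructed examples in which the worst pair does not determine the exponent.

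#### 1.1.2 Fisher Information

Hayashi (2002) asked which quantum Fisher information governs large deviations. He showed that $J$, defined through the symmetric logarithmic derivative, gives the pointwise bound under a strong consistency condition. In that result the estimator is fixed before the margin tends to zero, whereas ours is tuned to the margin. His two running examples are the noisy qubit and the displaced thermal state, and we find the minimax constant for both.

Yang et al. (2019) obtain optimal tail probabilities for $D$-invariant models. A non-commuting one-parameter family is not of that kind. Kwon et al. (2026) bound the sample complexity of maximum likelihood after a fixed measurement in terms of Fisher information. Imai and Hayashi (2009) use Fourier analysis to optimize tails over entangled probes in noiseless phase estimation.

### 1.2 Contributions

1. **An Optimal Measurement.** The solution of (2) defines a phase gate. Applying it before homodyne detection attains the rate $\kappa(a)J\Delta^2/2$ (Section 2).
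2. **Exact Rate (Main Contribution).** No joint measurement does better, at any temperature or margin (Section 3).
3. **Both Candidates Fail in General.** For regular families that nowhere commute with their derivative, the small-margin constant is strictly above $\min J$ and strictly below $\min J^W$ (Section 4).
4. **Sharp Error Bars for Noisy Probes.** For noisy qubits and depolarized pure states we determine $\Delta_n(\beta)$ to leading order whenever $1\ll\log(1/\beta)\ll n$ (Section 4.4).

**Relation to prior work.** To our knowledge, the exact minimax constant was not known for any non-commuting full-rank model. Our converse uses almost analytic extensions, a standard device surveyed by Dyn'kin (1993). The passage to finite dimensions uses the local asymptotic normality theorem of Kahn and Guţă (2009). Its trace-norm error is much larger than the probabilities we study, and Lemma 6 overcomes this.

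**Context.** Our finite-dimensional results concern small margins. When the derivative of the state involves several different eigenvalue ratios, we obtain two-sided bounds and not the exact constant.

## 2 Optimized Measurements

For $J>0$ and $0\le a<1$, the *thermal mode* $\mathsf T(J,a)$ is the family of Gaussian states of two quadratures $(X,P)$ with mean $(t,0)$, $t\in\mathbb R$, and complex covariance matrix

$$\Gamma(J,a)=\frac1J\begin{pmatrix}1&i\sqrt a\\-i\sqrt a&1\end{pmatrix}.$$

Thus $[X,P]=2i\sqrt a/J$. For $a>0$ this is the displaced thermal state of the introduction. For $a=0$ it is a classical normal location model.

A *Gaussian model* is a finite product $\mathsf G=\bigotimes_k\mathsf T(J_k,a_k)$ with a common parameter. We call it *quantum* if all $a_k>0$, and write $c\mathsf G$ for the model with every $J_k$ multiplied by $c$.

A beam splitter converts $\mathsf T(J,a)\otimes\mathsf T(J',a)$ reversibly into $\mathsf T(J+J',a)$ and a mode independent of $t$. Hence $n$ copies of $\mathsf G$ are equivalent to $n\mathsf G$, through channels that commute with shifts of $t$.

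Throughout, $A\lesssim B$ means $A\le e^{o(N)}B$ as $N\to\infty$, uniformly in the displayed variables.

### 2.1 A Fourier Perspective

The states of a quantum Gaussian model have the form $U_t\Phi U_t^*$. An estimator is *covariant* if $U_tM(B)U_t^*=M(B+t)$. By the imprimitivity theorem for positive operator measures (Cattaneo, 1979), it can then be written as

$$M(B)=V^*\mathbf 1_BV,\tag{4}$$

where $V$ is an isometry into $L^2(\mathbb R;\ell^2)$ that intertwines $U_t$ with translation by $t$.

Fix $0<a<1$ and put $\tau=\sqrt{1-a}$. In the representation where $X$ is position, the state of $\mathsf T(N,a)$ is a mixture of translates of

$$\psi(x)=(N/2\pi a)^{1/4}e^{-Nx^2/4a}.$$

The translation has law $\mathcal N(t,\tau^2/N)$. Let $g=V\psi$ and $\hat g(\xi)=\int g(x)e^{-iNx\xi}dx$. Since $g$ and $\psi$ have the same autocorrelation,

$$\|\hat g(\xi)\|=c_Ne^{-Na\xi^2},\qquad c_N=(8\pi a/N)^{1/4}.\tag{5}$$

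With $Z$ standard normal, the error probability at margin $\delta$ is

$$\mathcal E(g)=\int\|g(x)\|^2L(x)\,dx,\qquad L(x)=\Pr\big(|x+\tau Z/\sqrt N|>\delta\big).\tag{6}$$

Conversely, every scalar $g$ obeying (5) comes from a unitary Fourier multiplier followed by a measurement of $X$. We are therefore free to choose the phase of $\hat g$.

### 2.2 The Obstacle Problem

**Lemma 1.** *Problem (2) has a unique solution, which is $C^1$ for $y>0$. Put $W(y)=w(iy)$.*

*(a) We have $w\le(1-\tau y)_+^2$. The function $w$ is even in $\xi$ and non-increasing in $|\xi|$, and $\{W>0\}$ is an interval $[0,y_0)$.*

*(b) The function $w+a\xi^2$ is convex in $\xi$. Consequently $w(z)\ge W(y)-a\xi^2$, and $W''\le2$ on $(0,y_0)$.*

**Proposition 1 (Size of $\kappa$).** *With $s=a/3$,*

$$1<\Big(1-\frac{s^2(1-2s)}{2(1-s^2)}\Big)^{-2}\le\kappa(a)\le\frac2{1+\sqrt{1-a^2}}.$$

*Moreover, $\kappa(a)=1+a^2/9+O(a^3)$ as $a\downarrow0$.*

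Both proofs are in Appendix A.1.

For the rest of Sections 2 and 3, let $\delta=2\kappa(a)^{-1/2}$. Let $y_*$ be a minimizer in (3) and put $z_*=iy_*$. The ratio in (3) is at least $1$ wherever $W=0$, so $\kappa(a)>1$ forces $W(y_*)>0$. Define

$$\phi(y)=-1+\delta y-\tau^2y^2,$$

$$\Theta(z)=\operatorname{Re}(-2az^2)-w(z)-2\phi(y)=2+2y^2-2\delta y-2a\xi^2-w(z).$$

**Lemma 2 (Saddle point).** *The function $\Theta$ and its gradient vanish at $z_*$. Furthermore,*

$$\Theta(\xi+iy_*)\le-a\xi^2,\qquad\Theta(z)\le w(z)\quad\text{for }0\le y\le y_*.$$

*Proof.* By (3), $\Theta(iy)\ge0$ with equality at $y_*$. Together with evenness in $\xi$, this proves the first statement. The bound on the line $y=y_*$ follows from $w\ge W-a\xi^2$.

The same inequality gives $\Theta-w\le2+2y^2-2\delta y-2W(y)$. The right side is convex on $[0,y_*]$ because $W''\le2$. It equals $0$ at $y=0$ and $-W(y_*)$ at $y_*$, so it is nonpositive in between. ∎

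The function $w+\phi+\operatorname{Re}(az^2)$ is harmonic where $w>0$, and it vanishes on the real segment $|\xi|<a^{-1/2}$. By odd reflection it extends harmonically to

$$\Omega=\{\xi+iy:\ w(\xi+i|y|)>0\}.$$

This set is simply connected by Lemma 1(a). Hence there is a holomorphic $S$ on $\Omega$, real on the segment, such that for $z\in\Omega$ with $y\ge0$,

$$\operatorname{Re}\big(-az^2+iS(z)\big)=w(z)+\phi(y),\qquad\operatorname{Re}\big(-a\bar z^2+iS(\bar z)\big)=\Theta(z)+\phi(y).\tag{7}$$

A cutoff lets us avoid all questions about the regularity of the free boundary. Fix a smooth $\chi_0$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For small $\epsilon>0$ put

$$\chi(z)=\chi_0\big(w(\xi+i|y|)/\epsilon\big).$$

This function is Lipschitz and compactly supported in $\Omega$. In the upper half-plane, $w\le2\epsilon$ on the support of $\nabla\chi$.

We move contours by means of the identity

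$$\frac d{dy}\int H(\xi+iy)\,d\xi=\int DH(\xi+iy)\,d\xi,\qquad D=\partial_y-i\partial_\xi,\tag{8}$$

valid for $H$ compactly supported in $\xi$. The operator $D$ annihilates holomorphic functions.

### 2.3 The Estimator

Let $V$ be the Fourier multiplier equal to $e^{iNS(\xi)}$ for $|\xi|<a^{-1/2}$ and to $1$ elsewhere. Our estimator applies $V$ and then measures $X$.

**Proposition 2 (Achievability).** *In $\mathsf T(N,a)$ at margin $\delta$, this estimator has $\mathcal E(g)\lesssim e^{-2N}$.*

*Proof.* Put $G(z)=c_Ne^{N(-az^2+iS(z))}$ and

$$g_0(x)=\frac N{2\pi}\int\chi(\xi)G(\xi)e^{iNx\xi}\,d\xi.$$

The transforms of $g$ and $g_0$ differ only where $a\xi^2\ge1-2\epsilon$. Hence $\|g-g_0\|_2^2\lesssim e^{-2N(1-2\epsilon)}$.

Let $x\ge0$. For $g_0(x)$, use (8) to move the contour upward until $\chi$ vanishes. For $g_0(-x)$, move it down to $\operatorname{Im}z=-y_*$. By (7), for $y\ge0$ the holomorphic factors have moduli

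$$|G(z)e^{iNxz}|=c_Ne^{N(w+\phi-xy)},\qquad|G(\bar z)e^{-iNx\bar z}|=c_Ne^{N(\Theta+\phi-xy)}.$$

The area terms are supported where $w\le2\epsilon$. By Lemma 2, $\Theta\le2\epsilon$ there as long as $y\le y_*$, and $\Theta\le0$ on the final line. Therefore

$$|g_0(\pm x)|\lesssim e^{2N\epsilon}\Big(\int_0^\infty e^{N(\phi(y)-xy)}dy+e^{N(\phi(y_*)-xy_*)}\Big).$$

Now

$$\max_{y\ge0}\big(\phi(y)-xy\big)=-1+\frac{(\delta-x)_+^2}{4\tau^2},\qquad L(\pm x)\le2e^{-N(\delta-x)_+^2/2\tau^2}.$$

It follows that $|g_0|^2L\lesssim e^{-2N(1-2\epsilon)}$ on $|x|\le\delta+1$. For $x\ge\delta+1$, the bracket above is at most a constant times $e^{-N}/(x-\delta)$, which is square integrable. Thus $\mathcal E(g)\lesssim e^{-2N(1-2\epsilon)}$. The estimator does not depend on $\epsilon$, so we may let $\epsilon\downarrow0$. ∎

**Remark 1 (An elementary check).** One can see without (2) that measuring $X$ is suboptimal. In $\mathsf T(1,a)$ at $t=0$, let $p$ be the momentum canonically conjugate to $X$. The cubic phase gate of Gottesman et al. (2001) turns $X$ into $X+\epsilon p^2$. For $\epsilon s<2a$, a Gaussian integral gives

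$$\log\mathbb E\,e^{s(X+\epsilon p^2)}=\frac{s^2}2-\frac{\epsilon s^3}{12}-\frac12\log\Big(1-\frac{\epsilon s}{2a}\Big).$$

Take $\epsilon=c/\sqrt R$ with $c$ small and $R\to\infty$. Chernoff bounds at level $e^{-R}$ on the two tails give an interval of length

$$\sum_\pm\Big(\frac R{s_\pm}+\frac{s_\pm}2\mp\frac{\epsilon s_\pm^2}{12}\Big)+o(1).$$

The choice $s_+=s_-=\sqrt{2R}$ reproduces the Gaussian length. Optimizing $s_+$ and $s_-$ separately shortens it by a fixed fraction.

## 3 Matching Lower Bound

We first reduce to covariant estimators. We then show that a small error forces $\hat g$ to have an almost analytic extension bounded by $e^{N(w+\phi)}$. Testing that extension at the saddle point $z_*$ gives the converse.

### 3.1 Reduction to Covariant Estimators

For a quantum Gaussian model $\mathsf G$, let $\beta^{\rm cov}(N\mathsf G)$ be the least error of a covariant estimator for $N\mathsf G$ at margin $1$. Put

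$$K(\mathsf G)=\limsup_{N\to\infty}-\tfrac2N\log\beta^{\rm cov}(N\mathsf G),$$

with $N$ real. Clearly $K(c\mathsf G)=cK(\mathsf G)$.

**Lemma 3.** *Suppose that for every $H>0$ there is an interval of length $2H$ with the following property. For infinitely many $k$, some estimator on $k$ copies of $\mathsf G$ has error at most $e^{-kR/2}$ at margin $1$ throughout the interval. Then $K(\mathsf G)\ge R$.*

*Proof.* By shifting, center the interval at $0$. Split $(1+\epsilon)k\mathsf G$ into $k$ copies of $\mathsf G$ and one copy of $\epsilon k\mathsf G$. Measuring $X_1$ on the last copy gives $\tilde t\sim\mathcal N(t,1/(\epsilon kJ_1))$.

Shift the other copies by $-\tilde t$, apply the given estimator, and add $\tilde t$ to its output. This procedure is covariant. Its error is at most $e^{-kR/2}+2e^{-\epsilon kJ_1H^2/2}$. Taking $H$ large gives $(1+\epsilon)K(\mathsf G)\ge R$. ∎

### 3.2 A Growth Bound

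Suppose that $g\in L^2(\mathbb R;\ell^2)$ obeys (5) and that, for a fixed $\eta>0$ and along a sequence $N\to\infty$,

$$\mathcal E(g)\le e^{-2N(1+\eta)}.\tag{9}$$

Put $g_+=g$ and $g_-(x)=\overline{g(-x)}$. Both satisfy (5) and (9), and $\hat g_-=\overline{\hat g_+}$. With $x(s)=\delta-2\tau^2s$, define for $y>0$

$$F_\pm(s;z)=\int_{-\infty}^{x(s)}g_\pm(x)e^{-iNxz}\,dx,\qquad F_\pm(z)=F_\pm(y;z).$$

For fixed $s$ the first function is holomorphic in $z$. Hence $DF_\pm(z)=\partial_sF_\pm(s;z)|_{s=y}$.

Let $Y=1/\tau+1$. The identity $x(s)y=\phi(y)+\tau^2(s-y)^2+1-\tau^2s^2$ gives

$$\|\partial_sF_\pm(s;z)\|=\gamma_\pm(s)\,e^{N(\phi(y)+\tau^2(s-y)^2)},\qquad\|\gamma_\pm\|_{L^2[0,Y]}\lesssim e^{-N\eta},\tag{10}$$

where $\gamma_\pm(s)=2\tau^2\|g_\pm(x(s))\|e^{N(1-\tau^2s^2)}$. The norm bound follows from (9), because $e^{-2N\tau^2s^2}\lesssim L(x(s))$ on $[0,Y]$.

Since $L\ge1/2$ on $[\delta,\infty)$, the boundary values on the real axis satisfy

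$$F_\pm(0;\cdot)=\hat g_\pm-E_\pm,\qquad\|E_\pm\|_{L^2}\lesssim e^{-N(1+\eta)}.\tag{11}$$

**Lemma 4.** *Under (9), for every bounded interval $B$,*

$$\sup_{0<y\le1/\tau}\int_B\|F_\pm(\xi+iy)\|^2e^{-2N(w+\phi)}\,d\xi\lesssim1.$$

*Proof.* Drop the sign and fix $\epsilon>0$. Let $\tilde w$ be the Poisson extension of $(1-a\xi^2)_+$. By uniform continuity, choose $0<r<1/2$ such that $|\tilde w-w|+\tau^2y^2\le\epsilon/2$ for $y\le2r$.

*Step 1 (near the real axis).* Let $O$ be holomorphic with $|O|=e^{N(\tilde w-1)}$. Since $1/O$ is bounded, the Paley–Wiener theorem puts $e^{iN\delta z}F(0;z)/O(z)$ in the Hardy space $H^2$ of the upper half-plane.

On the real axis $|O|=\max(e^{-Na\xi^2},e^{-N})$. By (5) and (11), the $H^2$ norm is therefore $\lesssim1$. For $y\le2r$, (10) gives $\|F(z)-F(0;z)\|\lesssim e^{N(\phi+\tau^2y^2)}$.

Consequently $\|F\|e^{-N(w+\phi+\epsilon/2)}$ has $L^2(B)$ norm $\lesssim1$ on each line $0<y\le2r$. By the pointwise bound for $H^2$ functions, it is also uniformly $\lesssim1$ on $r\le y\le2r$.

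*Step 2 (large heights).* For $y\ge1/\tau$, Cauchy–Schwarz and $\|g\|_2=1$ give

$$\|F(z)\|\le(2Ny)^{-1/2}e^{Nx(y)y}\le e^{N\phi(y)}.$$

*Step 3 (maximum principle).* Put $v=w+\phi+\epsilon(1+Y^2-y^2)$. By (2), $\nabla^2v\le-2\epsilon$. Let $A<\infty$ be the supremum of $\|F\|e^{-Nv}$ on the strip $r\le y\le1/\tau+r$.

Suppose $A>1$, and pick $z_1=\xi_1+iy_1$ where the value exceeds $\max(1,A/2)$. For large $N$, Steps 1 and 2 force $2r<y_1<1/\tau$. The circle of radius $r$ about $z_1$ thus lies in the strip. On that circle, (10) and $\tau^2r^2\le\epsilon/2$ give $\|F(y_1;z)\|\le2Ae^{Nv(z)}$.

The function $\log\|F(y_1;\cdot)\|$ is subharmonic, and the mean of $v$ over the circle is at most $v(z_1)-\epsilon r^2/2$. Hence

$$\log(A/2)\le\log(2A)-N\epsilon r^2/2,$$

which is false for large $N$. So $A\le1$. As $\epsilon$ is arbitrary, this and Step 1 prove the lemma. ∎

### 3.3 The Exact Rate

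**Proposition 3 (Converse).** *For $0<a<1$ we have $K(\mathsf T(J,a))\le\kappa(a)J$.*

*Proof.* After rescaling, the model $N'\mathsf T(J,a)$ at margin $1$ is $\mathsf T(N,a)$ at margin $\delta$, with $N=N'J/\delta^2$. Since $2N=N'\kappa(a)J/2$, it suffices to refute (9).

*Step 1 (a test function).* The quadratic $-\phi(y)-\frac{\tau^2}2|z-z_*|^2$ is harmonic, so it equals $\operatorname{Re}\ell(z)$ for a polynomial $\ell$. On $\Omega\cap\{y\ge0\}$ put

$$\Psi=e^{N(az^2-iS+\ell)},\qquad f=c_N^2e^{-2Naz^2}.$$

By (7),

$$|\Psi|=e^{-N\left(w+2\phi+\frac{\tau^2}2|z-z_*|^2\right)},\qquad|f\Psi|=c_N^2e^{N\left(\Theta-\frac{\tau^2}2|z-z_*|^2\right)}.\tag{12}$$

Because $w(z_*)>0$, we can fix $\epsilon$ so small that $\chi=1$ near $z_*$ and, for some $c>0$,

$$w-\tfrac{\tau^2}2|z-z_*|^2\le-c\quad\text{on the support of }\nabla\chi.\tag{13}$$

We estimate $\mathcal J=\int_{\mathbb R}\chi f\Psi\,d\xi$ in two ways.

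*Step 2 (the integral is not exponentially small).* Move the contour to $y=y_*$ by (8). The area term is $\lesssim e^{-cN}$, by (12), (13) and the inequality $\Theta\le w$ of Lemma 2.

On the new line, $f\Psi=c_N^2e^{Nq}$ with $q$ holomorphic and independent of $N$. Lemma 2 gives

$$\operatorname{Re}q(z_*)=0,\qquad q'(z_*)=0,\qquad\operatorname{Re}q(\xi+iy_*)\le-a\xi^2.$$

Laplace's method now yields $|\mathcal J|\sim c_N^2\big(2\pi/(N|q''(z_*)|)\big)^{1/2}$, which is of order $1/N$.

*Step 3 (under (9) it is exponentially small).* Let $F_+\cdot F_-$ denote the bilinear product in $\ell^2$, and put

$$\mathcal I(y)=\int(\chi\Psi\,F_+\cdot F_-)(\xi+iy)\,d\xi.$$

This function is locally absolutely continuous for $y>0$ and vanishes at $y=1/\tau$. As $y\downarrow0$, it converges to the integral $\mathcal I(0)$ formed from the boundary values (11). By (8) and (10),

$$|\mathcal I'(y)|\le\int|\Psi|\Big(|\nabla\chi|\,\|F_+\|\|F_-\|+\chi e^{N\phi}\big(\gamma_+(y)\|F_-\|+\gamma_-(y)\|F_+\|\big)\Big)d\xi.$$

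Lemma 4, Cauchy–Schwarz, (12) and (13) show that this is $\lesssim e^{-cN}+\gamma_+(y)+\gamma_-(y)$. Integrating in $y$ gives $|\mathcal I(0)|\lesssim e^{-cN}+e^{-\eta N}$.

On the real part of the support of $\chi$ we have

$$f=\hat g_+\cdot\hat g_-,\qquad\|\hat g_\pm\|=c_Ne^{N(w-1)},\qquad|\Psi|\le e^{N(2-w)}.$$

Expanding the product by (11) gives $|\mathcal J-\mathcal I(0)|\lesssim e^{-\eta N}$. Thus $\mathcal J$ is exponentially small, contradicting Step 2. ∎

**Theorem 1 (Matching).** *For the model $\mathsf T(J,a)$ with $0<a<1$, and for every $\Delta>0$,*

$$\lim_{n\to\infty}-\frac1n\log\beta_n(\Delta)=\kappa(a)\,\frac{J\Delta^2}2.$$

*Proof.* Using $n$ copies at margin $\Delta$ is equivalent to using $\mathsf T(N,a)$ at margin $\delta$, with $N=nJ\Delta^2/\delta^2$. Proposition 2 therefore gives the stated rate. For the converse, rescale to $\Delta=1$ and combine Lemma 3 with Proposition 3. ∎

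## 4 Finite-Dimensional Models

Call a finite-dimensional family *regular* if $I$ is a compact interval of positive length, $t\mapsto\rho_t$ is $C^1$ and injective, $\rho_t>0$, and $\dot\rho_t\ne0$. Let $\underline K$ and $\overline K$ be the lower and upper limits of

$$\frac{-2\log\beta_n(\Delta)}{n\Delta^2}\qquad\text{as }\Delta\to0\text{ and }n\Delta^2\to\infty\text{ jointly}.$$

In an eigenbasis of $\rho=\rho_t$, with eigenvalues $p_j$, put

$$\omega_{jk}=\frac{2|\dot\rho_{jk}|^2}{p_j+p_k},\qquad a_{jk}=\Big(\frac{p_j-p_k}{p_j+p_k}\Big)^2,\qquad\mathsf G(\rho,\dot\rho)=\bigotimes_{\omega_{jk}>0}\mathsf T(\omega_{jk},a_{jk}),$$

where the product runs over ordered pairs. For any Gaussian model define

$$J=\sum_kJ_k,\qquad J^W=\sum_k\frac{2J_k}{1+\sqrt{1-a_k}},\qquad J^R=\sum_k\frac{J_k}{1-a_k},$$

$$\underline a=\frac1J\sum_kJ_ka_k,\qquad\overline a=1-\frac J{J^R}.$$

A subscript $t$ refers to $\mathsf G(\rho_t,\dot\rho_t)$. Then $J_t$ is the quantum Fisher information, $J_t^W=4\|\partial_t\sqrt{\rho_t}\|_2^2$ is the Wigner–Yanase information, and $J_t^R$ is the right logarithmic derivative information.

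All five quantities are continuous in $(\rho,\dot\rho)$. We have $\underline a_t>0$ exactly when $[\rho_t,\dot\rho_t]\ne0$. By Jensen's inequality $\underline a\le\overline a$, with equality when all $a_k$ agree.

### 4.1 Comparison with a Single Mode

One model *simulates* another if some channel maps the first family to the second for every $t$.

**Lemma 5.** *Let $\mathsf G$ be a Gaussian model.*

*(a) The mode $\mathsf T(J,\overline a)$ simulates $\mathsf G$, and $\mathsf G$ simulates $\mathsf T(J,\underline a)$.*

*(b) Let $\epsilon>0$. If the parameters of $\mathsf G'$ are close enough to those of $\mathsf G$, then $(1+\epsilon)\mathsf G$ simulates $\mathsf G'$, and $(1+\epsilon)\mathsf G'$ simulates $\mathsf G$.*

*Proof.* Suppose that a real matrix $A$ maps the mean of one model to the mean of another, and that their complex covariances satisfy $A\Gamma A^\top\le\Gamma'$. Apply $A$ to the quadratures and add independent Gaussian noise operators with covariance $\Gamma'-A\Gamma A^\top$. This is a simulating channel. Part (b) follows with $A=1$, since all the covariances are positive definite.

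For (a), read $0/0$ as $1$. The quadratures

$$\sum_k\frac{J_k}JX_k\qquad\text{and}\qquad\sum_k\frac{J_k}J\sqrt{a_k/\underline a}\;P_k$$

have mean $(t,0)$ and covariance $\Gamma(J,\underline a)$. This proves the second assertion.

For the first, let $A$ be the column of blocks $\operatorname{diag}(1,\sqrt{a_k/\overline a})$. Since $\sum_kJ_ka_k/(1-a_k)=J^R\overline a$,

$$A^\top\Gamma_{\mathsf G}^{-1}A=J^R\begin{pmatrix}1&-i\sqrt{\overline a}\\i\sqrt{\overline a}&1\end{pmatrix}=\Gamma(J,\overline a)^{-1}.$$

So $\Gamma_{\mathsf G}^{-1/2}A\,\Gamma(J,\overline a)^{1/2}$ is an isometry, and hence $A\Gamma(J,\overline a)A^\top\le\Gamma_{\mathsf G}$. ∎

Theorem 1 and part (b) show that $\kappa$ is continuous on $(0,1)$. It is continuous at $0$ by Proposition 1.

### 4.2 A Strict Gap to the Chernoff Bound

For a single mode, Proposition 1 already gives $\kappa(a)J<J^W$. For several modes $\kappa(\overline a)J$ may exceed $J^W$, so a separate argument is needed.

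For a quantum Gaussian model, define $x_k>0$ by $\tanh2x_k=\sqrt{a_k}$, and put

$$b_k=\frac{J_k}{4\sqrt{a_k}},\qquad c_1=\sum_kb_k\tanh x_k=\frac{J^W}8,\qquad c_2=\sum_k\frac{b_kx_k}{\cosh^2x_k},\qquad v=\sum_k\frac{J_k}{4a_k}.$$

Since $x<\sinh x\cosh x$, every mode contributes positively to $c_1-c_2$.

**Proposition 4.** *Let $\varrho=\min(1,v^{-1/2})$. Then $K(\mathsf G)\le J^W(1-b\varrho)^2$, where $b\in(0,1/4]$ depends only on a positive lower bound for $(c_1-c_2)/(1+c_1)$.*

*Proof.* Put $u_0=2-2b\varrho\ge1$. If the bound fails, there are $R>c_1u_0^2$ and covariant estimators for $N\mathsf G$ with error at most $e^{-NR}$, along a sequence $N\to\infty$. We continue an identity that holds at separations above $2$ analytically down to $u_0$.

*Step 1 (continuation).* In (4), put

$$\Xi=V\Phi^{1/2},\qquad\Xi_+=\mathbf 1_{(1,\infty)}\Xi,\qquad\Xi_-=\mathbf 1_{(-\infty,-1)}\Xi.$$

In Hilbert–Schmidt norm, $\|\Xi_\pm\|_2^2\le e^{-NR}$. Let $T_u$ be translation by $u$, and set

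$$Q(u)=\Xi^*T_u\Xi-\Xi_+^*T_u\Xi-\Xi^*T_u\Xi_-.$$

For $u>2$, disjoint supports give $(\Xi-\Xi_+)^*T_u(\Xi-\Xi_-)=0$. Thus $Q(u)=-\Xi_+^*T_u\Xi_-$, and $\|Q(u)\|_2\le e^{-NR}$.

The generator of $U_u$ is centered Gaussian under $\Phi$, with variance $Nv$. Hence $T_u\Xi=VU_u\Phi^{1/2}$ is entire in $u$, with norm $e^{Nv(\operatorname{Im}u)^2}$. The same holds for $\Xi^*T_u$. So $Q$ is entire, and $\|Q\|_2\le3e^N$ on $|u-2|\le\varrho$.

Apply the two-constants theorem on this disc slit along $[2,2+\varrho]$. It gives

$$\|Q(u_0)\|_2\le e^{-N(1-\theta)R}(3e^N)^\theta,\tag{14}$$

where $\theta$ is the harmonic measure of the circle seen from $u_0$. By scaling, $\theta$ depends only on $b$, and it tends to $0$ with $b$.

*Step 2 (typical eigenvalues).* Let $\lambda_j$ be the eigenvalues of $\Phi$, and let $U_{jl}$ be the matrix of $U_{u_0}$ in its eigenbasis. With $q_k=e^{-4x_k}$, the standard overlap formula for displaced thermal states reads

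$$\sum_{j,l}\lambda_j^s\lambda_l^{s'}|U_{jl}|^2=\prod_k\frac{(1-q_k)^{s+s'}}{1-q_k^{s+s'}}\exp\Big(-Nu_0^2b_k\frac{(1-q_k^s)(1-q_k^{s'})}{1-q_k^{s+s'}}\Big).$$

At $s=s'=1/2$ the sum is $e^{-Nc_1u_0^2}$. Normalize its terms to a probability law on pairs $(j,l)$; this is the tilted law of Nussbaum and Szkoła (2009).

The limit of $N^{-1}\log$ of the sum is smooth, and both partial derivatives at $(1/2,1/2)$ equal $-c_2u_0^2$. By Chernoff bounds, there is a set $\mathcal S$ of pairs, of probability tending to $1$, on which $\lambda_j$ and $\lambda_l$ both equal $e^{-Nc_2u_0^2+o(N)}$.

*Step 3 (comparison).* By the definition of $Q$,

$$\sqrt{\lambda_j\lambda_l}\,U_{jl}=A_{jl}\sqrt{\lambda_l}+\sqrt{\lambda_j}B_{jl}+Q(u_0)_{jl},$$

where $A=\Xi_+^*T_{u_0}V$ and $B=V^*T_{u_0}\Xi_-$ have squared Hilbert–Schmidt norm at most $e^{-NR}$. Square this identity, sum over $\mathcal S$, and use (14):

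$$e^{-N(c_1+c_2)u_0^2}\lesssim e^{-N(R+c_2u_0^2)}+e^{-2N((1-\theta)R-\theta)}.$$

The first term on the right is negligible because $R>c_1u_0^2$. Therefore $(c_1+c_2)u_0^2\ge2(1-\theta)c_1u_0^2-2\theta$, which implies $c_1-c_2\le2\theta(1+c_1)$. This is false once $b$ is small enough. ∎

### 4.3 Regular Families

**Proposition 5 (Transfer).** *Let $(\rho_t)$ be regular.*

*(a) If a quantum Gaussian model $\mathsf G'$ simulates $\mathsf G(\rho_t,\dot\rho_t)$ for some $t\in I$, then $\overline K\le K(\mathsf G')$.*

*(b) We have $\underline K\ge\min_t\kappa(\underline a_t)J_t$.*

The proof is in Appendix A.2.

**Theorem 2.** *Every regular family satisfies*

$$\min_{t\in I}\kappa(\underline a_t)J_t\ \le\ \underline K\ \le\ \overline K\ \le\ \min_{t\in I}\kappa(\overline a_t)J_t.\tag{15}$$

*Moreover, $\overline K<J_t^W$ at every $t$ with $[\rho_t,\dot\rho_t]\ne0$. In particular, if this commutator never vanishes, then*

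$$\min_tJ_t<\underline K\le\overline K<\min_tJ_t^W.$$

*Proof.* The lower bound is Proposition 5(b). The upper bound follows from Proposition 5(a), Lemma 5(a) and Proposition 3. When $\overline a_t=0$, use $\mathsf T(J_t,\alpha)$, which simulates $\mathsf T(J_t,0)$ by a measurement of $X$, and let $\alpha\downarrow0$.

Now suppose $[\rho_t,\dot\rho_t]\ne0$. In $\mathsf G(\rho_t,\dot\rho_t)$, replace every $a_k=0$ by a small $\alpha>0$. The new model is quantum and simulates the old one. Its Wigner–Yanase information is $J_t^W+O(\alpha)$, and $v=O(1/\alpha)$.

At least one mode is unchanged, so $(c_1-c_2)/(1+c_1)$ stays bounded away from $0$. Propositions 4 and 5(a) give

$$\overline K\le\big(J_t^W+O(\alpha)\big)\big(1-c\sqrt\alpha\big)$$

for some $c>0$ independent of $\alpha$. For small $\alpha$ the right side is below $J_t^W$.

The last statement follows from $\kappa(a)>1$ for $a>0$ and compactness. ∎

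**Fixed-Margin Regime.** Theorem 2 decides whether (1) is tight.

**Corollary 1.** *Suppose that a regular family has $[\rho_t,\dot\rho_t]\ne0$ at a minimizer of $J_t^W$. Then there is $c>0$ such that, for all sufficiently small $\Delta$,*

$$\limsup_{n\to\infty}-\tfrac1n\log\beta_n(\Delta)\le(1-c)\,C(\Delta).$$

*Proof.* As $\Delta\to0$, the left side is at most $(\overline K+o(1))\Delta^2/2$. The Chernoff exponent of a pair is at least

$$-\log\operatorname{tr}\sqrt{\rho_s}\sqrt{\rho_t}\ge\tfrac12\|\sqrt{\rho_s}-\sqrt{\rho_t}\|_2^2.$$

Regularity therefore gives $C(\Delta)\ge(\min_tJ_t^W-o(1))\Delta^2/2$. Apply Theorem 2. ∎

### 4.4 Noisy Qubits and Depolarized Probes

Suppose that all $\rho_t$ have the same two distinct eigenvalues $p$ and $p'$, with any multiplicities. This covers qubits of constant purity and pure states mixed with white noise. The derivative $\dot\rho_t$ then has zero diagonal blocks, so the two ends of (15) agree.

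**Corollary 2.** *For a regular family of this kind,*

$$\underline K=\overline K=K:=\kappa\Big(\Big(\frac{p-p'}{p+p'}\Big)^2\Big)\min_tJ_t.$$

**Fixed-Confidence Regime.** Since $\beta_n(\Delta)$ is monotone in $\Delta$, Corollary 2 gives

$$\Delta_n(\beta)=(1+o(1))\sqrt{\frac{2\log(1/\beta)}{nK}}\qquad\text{whenever }1\ll\log(1/\beta)\ll n.$$

For example, take $\rho_t=\frac12(1+r\cos t\,\sigma_x+r\sin t\,\sigma_y)$ with $0<r<1$, on an interval shorter than $2\pi$. The Fisher information is $r^2$, and the Chernoff bound allows $2(1-\sqrt{1-r^2})$. The true constant is $r^2\kappa(r^2)$.

## 5 Discussion

**The optimal constant is not a Fisher information.** Every monotone metric is additive over independent experiments, but our constant is not. Combine a classical coin and a noisy qubit with $a=r^2$, each of constant information $J$. The product has $\underline a=a/2$ and $\overline a=a/(2-a)$. By (15) and Proposition 1, both of its constants equal $2J(1+a^2/36+O(a^3))$. The sum of the two separate constants is $2J(1+a^2/18+O(a^3))$.

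**The canonical measurement.** Proposition 1 gives $r^2\kappa(r^2)>1$ for $r$ near $1$. Since noise can be added by hand, pure qubit probes also exceed their Fisher information at high confidence. The canonical covariant measurement has asymptotically normal errors with the Cramér–Rao variance (Holevo, 2003), so it is not minimax in this regime.

This disagrees with the optimality of the pretty good measurement for pure covariant probes stated by Meyer et al. (2025). The optimality theorem of Holevo (1982) for that measurement requires a sign condition on the Fourier coefficients of the loss, which a narrow window violates. Remark 1 gives an independent check of the effect.

**Open directions.** The exact constant remains open when $\underline a<\overline a$. So does the rate of finite-dimensional models at margins that are not small.

## 6 Conclusions

For non-commuting mixed states, estimation to a prescribed margin is harder than testing the hardest pair and easier than the quantum Fisher information suggests. For one thermal mode the exact rate comes from the obstacle problem (2), which supplies both the measurement and the converse. The same factor gives the sharp error bars for noisy qubits and depolarized probes, and it bounds those of every regular family on both sides.

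## Appendix A Deferred Proofs

### A.1 Proofs of Section 2

*Proof of Lemma 1.* Take a large rectangle resting on the real axis. Prescribe the values $(1-a\xi^2)_+$ on its base and $0$ on its other sides. The obstacle problem there has a solution that is continuous up to the boundary and $C^1$ inside (Friedman, 1982, Chapter 1).

We use the following comparison principle. Suppose that $v\ge0$ is continuous on the closure of an open set, satisfies $\nabla^2v\le2\tau^2$ inside, and dominates $w$ on the boundary. Then $v\ge w$. Indeed, $w>0$ on the bounded open set $\{w>v\}$, so $w-v$ is subharmonic there, with zero boundary values.

Comparison with $(1-\tau y)_+^2$ and with $(1+\tau a^{-1/2}\pm\tau\xi)_+^2$ shows that $w$ vanishes near the other three sides. Extending by zero gives a solution of (2). Comparison also gives uniqueness, and hence evenness.

For $c>0$, compare $w(z)$ with $w(2c-\bar z)$ on the quadrant $\xi>c$. This gives monotonicity in $|\xi|$. If $W(y_1)=0$, then $w$ vanishes on the line $y=y_1$, and above it by comparison with $0$. This proves (a).

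On the real axis, $w+a\xi^2=\max(1,a\xi^2)$ is convex. For real $b$, comparison therefore gives

$$w(z)\le\tfrac12\big(w(z+b)+w(z-b)\big)+ab^2,$$

which is the convexity in (b). An even convex function is minimal at $0$, so $w\ge W-a\xi^2$. Finally, $W''=2\tau^2-w_{\xi\xi}\le2\tau^2+2a=2$ on $(0,y_0)$. ∎

*Proof of Proposition 1.* For the lower bound, consider the polynomial

$$v=\Big(1-\frac y{1+s}\Big)\big(1-a\xi^2-(1-s^2)y+sy^2\big).$$

It has $\nabla^2v=2\tau^2$, so $v-w$ is subharmonic. On the strip $0\le y\le1+s$, we have $v\le w$ on both edges and for large $|\xi|$. Hence $v\le w$ throughout the strip, and

$$W(1-s)\ge\frac{2s^2(2-s)}{1+s}.$$

Taking $y=1-s$ in (3) gives the stated lower bound, which is $1+a^2/9+O(a^3)$.

Inserting $W\le(1-\tau y)^2$ in (3) gives $\kappa^{-1/2}\ge(\sqrt{1-a}+\sqrt{1+a})/2$. This is the stated upper bound.

For the expansion we use a radial barrier. Define $d,\varrho>0$ by

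$$\varrho^2=d^2\,\frac{1+a}{1-a},\qquad d^2\Big((1+a)\log\frac{1+a}{1-a}-2a\Big)=2.$$

Let $\varphi(u)=\frac{\tau^2}2\big(u-\varrho^2-\varrho^2\log(u/\varrho^2)\big)$ for $0<u\le\varrho^2$, and let $\varphi=0$ beyond. This function is nonnegative, convex and $C^1$, with $\varphi(d^2)=1$ and $\varphi'(d^2)=-a$.

Thus $\varphi(|z+id|^2)$ dominates $w$ on the real axis, and its Laplacian is at most $2\tau^2$ for $y>0$. Comparison gives

$$y_0\le y_1:=\varrho-d=1+a/3+O(a^2).$$

Since $W(y_0)=W'(y_0)=0$ and $W''\le2$, we get $W(y)\le(y_1-y)^2$. For small $a$, (3) now yields

$$\kappa^{-1/2}\ge\tfrac12\Big(y_1+\sqrt{2-y_1^2}\Big)=1-\frac{a^2}{18}+O(a^3),$$

which matches the lower bound on $\kappa$. ∎

### A.2 Proofs of Section 4

We use the main theorem of Kahn and Guţă (2009) in the following form.

**Local asymptotic normality.** *Let $\rho>0$ have simple spectrum and let $\dot\rho\neq0$. Suppose that $\rho_{h,m}=\rho+h\dot\rho/\sqrt m+o(m^{-1/2})$ uniformly for bounded $h$. Then there are channels in both directions between $\rho_{h,m}^{\otimes m}$ and the state of $\mathsf G(\rho,\dot\rho)$ at $h$, whose trace-norm errors tend to $0$ uniformly for bounded $h$.*

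To see this form, restrict their limit model to the direction $\dot\rho$. Its classical part has information $\sum_j\omega_{jj}$. For each pair $p_j>p_k$ it has a thermal oscillator with eigenvalue ratio $p_k/p_j$, displaced by an amplitude of modulus $|h\dot\rho_{jk}|/\sqrt{p_j-p_k}$. This oscillator is $\mathsf T(2\omega_{jk},a_{jk})$.

Say that a sequence of families $(\sigma_h)$ has *property (H)* if for every $p>1$ there is a constant $C$ such that

$$\operatorname{tr}E\sigma_h^{\otimes k}\le C^k\big(\operatorname{tr}E\sigma_{h'}^{\otimes k}\big)^{1/p}$$

for every member of the sequence, all $h,h',k$, and all $0\le E\le1$. Channels preserve (H).

By Hölder's inequality, the bound holds if $\sigma_h$ and $\sigma_{h'}$ are mixtures of the same states and the likelihood ratio of the mixing laws has $L^{p/(p-1)}$ norm at most $C$. For bounded $h$, this covers the two cases we need.

- Quantum Gaussian models are normal mixtures of pure states, as in Section 2.1.
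- For $\rho_{h,m}^{\otimes m}$, use the reverse test of Matsumoto (2005). Write $\rho'=\rho_{h',m}$. Let $\rho'^{-1/2}(\rho_{h,m}-\rho')\rho'^{-1/2}$ have eigenvectors $e_x$ and eigenvalues $\ell_x=O(m^{-1/2})$. Both states are mixtures of the pure states along $\rho'^{1/2}e_x$, with likelihood ratio $1+\ell_x$. Since $\ell_x$ has mean zero, each moment of this ratio is $1+O(1/m)$. The moments for $m$ copies are therefore bounded.

**Lemma 6 (From trace norm to exponents).** *Let $(\sigma_h)$ and $(\pi_h)$ be sequences of families of density operators with property (H), on common parameter sets containing $0$. Suppose that $\sup_h\|\sigma_h-\pi_h\|_1\to0$. Then there are channels $\Lambda$ such that for every $\epsilon>0$, far enough along the sequence,*

$$\operatorname{tr}E(\Lambda\sigma_h)^{\otimes k}\le e^{\epsilon k}\big(\operatorname{tr}E\pi_h^{\otimes k}\big)^{1-\epsilon}$$

*for all $h$, all $k$ and all $0\le E\le1$.*

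*Proof. Step 1 (domination at $h=0$).* We use the contraction of Datta and Renner (2009). Put $B=(\sigma_0-\pi_0)_+$, and let $G$ be a contraction with $G(\pi_0+B)^{1/2}=\pi_0^{1/2}$. Then $G\sigma_0G^*\le\pi_0$. With $\operatorname{Re}G=(G+G^*)/2$, operator monotonicity of the square root gives

$$\operatorname{tr}(1-\operatorname{Re}G)\sigma_0\le\operatorname{tr}(\pi_0+B)-\operatorname{tr}\pi_0^{1/2}(\pi_0+B)^{1/2}\le\operatorname{tr}B\to0.$$

Property (H), with $E=(1-\operatorname{Re}G)/2$, extends this convergence to all $\sigma_h$ uniformly. Since $(1-G)^*(1-G)\le2(1-\operatorname{Re}G)$, we get $\sup_h\|(1-G)\sigma_h^{1/2}\|_2\to0$.

Define

$$\Lambda\sigma=G\sigma G^*+\operatorname{tr}[(1-G^*G)\sigma]\,\pi_0,\qquad\sigma_h'=\Lambda\sigma_h.$$

Then $\sigma_0'\le2\pi_0$, and $\sup_h\|\sigma_h'-\pi_h\|_1\le\nu^2$ for some positive $\nu\to0$. Pass from $\sigma_h'$ to $\sigma_0'$, then to $\pi_0$, and then to $\pi_h$. For each $p>1$ this yields a constant $C'$ with

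$$\operatorname{tr}E\sigma_h'^{\otimes j}\le C'^j\big(\operatorname{tr}E\pi_h^{\otimes j}\big)^{1/p^2}.\tag{16}$$

*Step 2 (three circles).* Put $P=\operatorname{tr}E\pi_h^{\otimes k}$ and

$$f(\zeta)=\Big\|E^{1/2}\big((1-\zeta)\pi_h^{1/2}+\zeta\sigma_h'^{1/2}\big)^{\otimes k}\Big\|_2,\qquad\zeta\in\mathbb C.$$

The function $\log f$ is subharmonic. Expand the tensor power and apply (16) to each term, absorbing the remaining factors $\pi_h$ into $E$. This gives

$$f(\zeta)\le\big(1+r+r\sqrt{C'}\big)^kP^{1/(2p^2)}\qquad\text{for }|\zeta|=r.$$

The Powers–Størmer inequality gives $\|\sigma_h'^{1/2}-\pi_h^{1/2}\|_2\le\nu$. Hence $f(\zeta)\le(1+\sqrt\nu)^k$ for $|\zeta|=\nu^{-1/2}$.

Apply Hadamard's three circles theorem at $\zeta=1$. For fixed $r<1$, the weight of the inner circle tends to $1$ as $\nu\to0$. Choose $p$ close to $1$, then $r$ small, and then go far along the sequence. Since $f(1)^2=\operatorname{tr}E\sigma_h'^{\otimes k}$, the claim follows. ∎

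*Proof of Proposition 5.* (a) Let $t_0$ be the given point, and fix $0<R<\overline K$ and $\epsilon,H>0$. Along some sequence with $\Delta\to0$ and $n\Delta^2\to\infty$, there are estimators with error at most $e^{-n\Delta^2R/2}$. Put $m=\lfloor\Delta^{-2}\rfloor$ and $k=\lceil n/m\rceil\sim n\Delta^2$.

Let $h$ range over an interval of length $2H$ with endpoint $0$, on a side for which $t_0+h/\sqrt m\in I$. Set $\pi_h=\rho_{t_0+h/\sqrt m}^{\otimes m}$.

Write $\rho_t=(1-\epsilon')\rho_t'+\epsilon'\sigma$. Here $\sigma$ is a state that is diagonal in the eigenbasis of $\rho_{t_0}$, chosen so that $\rho_{t_0}'$ has simple spectrum. For small $\epsilon'$, each $\rho_t'$ is a positive definite state, and $\rho_t$ is its image under a fixed channel. By Lemma 5(b), we may also assume that $(1+\epsilon)\mathsf G'$ simulates $\mathsf G(\rho_{t_0}',\dot\rho_{t_0}')$.

Local asymptotic normality now gives channels that take $(1+\epsilon)\mathsf G'$ to $\pi_h$ with vanishing trace-norm error. Apply them, followed by the channel of Lemma 6, to each of $k$ copies. Then run the given estimator and rescale its output.

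Since $\sqrt m\Delta\le1$, the result estimates $h$ at margin $1$ with error at most $e^{\epsilon k}e^{-(1-\epsilon)n\Delta^2R/2}$. Lemma 3 yields $(1+\epsilon)K(\mathsf G')\ge(1-\epsilon)R-3\epsilon$. Let $\epsilon\downarrow0$ and $R\uparrow\overline K$.

(b) Fix $0<R<\min_t\kappa(\underline a_t)J_t$ and $H>0$. We first prove a local claim. Once $\Delta$ is small and $n\Delta^2$ is large, for every $s\in I$ some estimator has error at most $e^{-n\Delta^2R/2}$ on $I\cap[s-H\Delta,s+H\Delta]$.

Suppose the claim fails along a sequence. By compactness, assume that $s\to t_*$. Choose a state $\rho'>(1-\epsilon)\rho_{t_*}$ with simple spectrum. Eventually

$$\sigma\mapsto(1-\epsilon)\sigma+\big(\rho'-(1-\epsilon)\rho_s\big)\operatorname{tr}\sigma$$

is a channel. With $m=\lceil\Delta^{-2}\rceil$, it maps $\rho_{s+h/\sqrt m}$ to

$$\rho'+(1-\epsilon)h\dot\rho_{t_*}/\sqrt m+o(m^{-1/2}),$$

uniformly over admissible $|h|\le2H$. For small $\epsilon$, Lemma 5 and continuity show that the Gaussian limit of this family simulates some $\mathsf T(J',a')$ with $a'>0$ and $\kappa(a')J'>R$.

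Convert $k=\lfloor n/m\rfloor$ blocks of $m$ copies to this mode, using local asymptotic normality and Lemma 6. Then apply the estimator of Theorem 1 at margin $1\le\sqrt m\Delta$. Its error is eventually below $e^{-n\Delta^2R/2}$, a contradiction.

It remains to choose $s$ from the data. Measure $\lceil\epsilon n\rceil$ copies with a finite informationally complete measurement. Let $s$ be a parameter whose outcome law is closest to the observed frequencies. By regularity, the outcome law is a bi-Lipschitz function of the parameter. Hoeffding's inequality therefore gives

$$\Pr(|s-t|>H\Delta)\le Ce^{-c\epsilon H^2n\Delta^2},$$

with $c,C>0$ depending only on the family and the measurement. Take $H$ large and use the local estimator on the remaining copies. This gives $\underline K\ge(1-\epsilon)R$, and (b) follows. ∎
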